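\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\co}{cor}
\DeclareMathOperator{\id}{id}
\newcommand{\Pf}{\mathfrak{Pf}}

\title{A short proof of separable quadratic descent for totally decomposable orthogonal involutions in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Nokhodkar's criterion for a totally decomposable orthogonal involution in characteristic two to descend along a separable quadratic extension.
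The descent is obtained by two explicit substitutions in a set of symmetric generators.
\end{abstract}

\section{Introduction}

Let $K/F$ be a separable quadratic extension.
A $K$-algebra with involution $(A,\sigma)$ {\it has a descent} to $F$ if it is isomorphic to $(B,\tau)\otimes_F(K,\id)$ for some $F$-algebra with involution $(B,\tau)$.
Away from characteristic $2$, descent criteria for orthogonal involutions of degree $2$ and $4$ are due to Dherte \cite{dherte}.
In characteristic $2$, a totally decomposable orthogonal involution has two invariants: Dolphin's bilinear Pfister form $\Pf(A,\sigma)$ \cite{dolphin}, and the commutative algebra $\Phi(A,\sigma)$ of Mahmoudi and Nokhodkar \cite{mn}.
Nokhodkar proved in \cite[(7.3)]{n} that such an involution has a descent if and only if it has a totally decomposable one, if and only if the corestriction of $A$ splits and $\Pf(A,\sigma)$ is defined over $F$.
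For isotropic $\sigma$, he showed that $\Pf(A,\sigma)$ may be replaced here by $\Phi(A,\sigma)$.

The proof in \cite{n} draws on the structure theory of \cite{mn}, on Dolphin's results about anisotropic involutions, on the classification of isotropic Pfister forms in \cite{arason}, and on a theorem realizing each presentation of $\Pf(A,\sigma)$ by a decomposition of $(A,\sigma)$.
The descent itself is built by an induction through inseparable extensions of $F$ and $K$.
Later, using the alternator form of \cite{nalt}, Nokhodkar showed that total decomposability of an {\it anisotropic} orthogonal involution descends along every separable extension \cite[(4.4)]{nsep}.
That result gives the first equivalence in the anisotropic case, but it does not decide when a descent exists.

We prove the whole of \cite[(7.3)]{n} using only textbook facts on central simple algebras.
In \S\ref{sec-frames} a decomposition $A=\bigotimes_i[a_i,\alpha_i)_K$ is recorded by symmetric generators $u_i,v_i$, and the set $P$ of pure values of $\Pf(A,\sigma)$ is described in terms of $\sigma$ alone.
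Each hypothesis of the theorem then quickly implies that $P$ is Galois-stable.
In \S\ref{sec-ex} we study the substitution $v_j\mapsto qv_j$.
In \S\ref{sec-des} it is used to bring all the $\alpha_i$ into $F$, after which a single substitution $u_i\mapsto u_i+\eta f_i$ brings all the $a_i$ into $F$.
The elements $f_i$ are read off from a simple module over a split algebra.
The main theorem is (\ref{main}).

Several ideas are borrowed.
The $v_i$ are the alternating generators of \cite{mn}, where $\Pf(A,\sigma)$ is also realized on $\Phi(A,\sigma)$.
Studying $\sigma(x)x$ modulo alternating elements, as in (\ref{pure}), comes from \cite{dolphin} and \cite[(4.1), (4.3)]{nalt}.
The proof of (\ref{exchange}) is the classical pure subform argument (see \cite[\S6]{elman}), carried out on generators.
The substitution in (\ref{second}) extends to $n$ factors the one used for a quaternion algebra in \cite[(4.7)]{n}, and the use of derivations there is in the spirit of Hochschild \cite{hoch}.

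\section{Preliminaries}

All fields have characteristic $2$.
We write $K=F(\eta)$ with $\eta^2+\eta=\delta\in F$.
The nontrivial automorphism of $K/F$ is $\iota$ and the trace is $T=\id+\iota$, so that $T(\eta)=1$ and $\ker T=F$.
A subset of $K$ is {\it stable} if $\iota$ maps it into itself.
In any algebra we put $[x,y]=xy+yx$, and $X^2=\{x^2\mid x\in X\}$ for a subset $X$.
An $F$-algebra $S$ is {\it totally singular conic} if $S^2\subseteq F$.
For $a\in K$ and $b\in K^\times$, the quaternion algebra $[a,b)_K$ has generators $u,v$ and relations $u^2+u=a$, $v^2=b$, $[u,v]=v$.

Let $\sigma$ be an involution of the first kind on a central simple $K$-algebra $A$.
We write $\sym(A,\sigma)$ for its fixed space and $\alt(A,\sigma)=\{x+\sigma(x)\mid x\in A\}$.
The involution is {\it isotropic} if $\sigma(x)x=0$ for some $x\neq0$.
It is orthogonal exactly when $1\notin\alt(A,\sigma)$.
If $A$ is a quaternion algebra, then $\sym(A,\sigma)$ has dimension $3$ and $\alt(A,\sigma)$ is spanned by a unit $v$; see \cite[(2.6), (2.8)]{knus}.
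As $v$ has reduced trace $0$, we have $v^2\in K^\times$.

The pair $(A,\sigma)$ is {\it totally decomposable} if it is a tensor product $\bigotimes_{i=1}^n(Q_i,\sigma_i)$ of quaternion algebras with involution.
If $\sigma$ is orthogonal, then so is each $\sigma_i$.
In this case, choosing units $v_i\in\alt(Q_i,\sigma_i)$ and putting $\alpha_i=v_i^2$, one has
\[\Phi(A,\sigma)=K[v_1,\dots,v_n],\qquad\Pf(A,\sigma)=\lla\alpha_1,\dots,\alpha_n\rra=\textstyle\bigotimes_{i=1}^n\langle1,\alpha_i\rangle.\]
Up to isomorphism these do not depend on the decomposition, by \cite[(5.10)]{mn} and \cite[(7.5)]{dolphin}.
This serves only to justify the notation: our proof applies to the algebra and the form given by any one decomposition.

Let ${}^\iota A$ be the conjugate of $A$ under $\iota$.
The {\it corestriction} $\co_{K/F}(A)$ is the central simple $F$-algebra of fixed points of the switch map ${}^\iota x\otimes y\mapsto{}^\iota y\otimes x$ on ${}^\iota A\otimes_KA$.
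It commutes with tensor products, and $\co_{K/F}(B\otimes_FK)\simeq B\otimes_FB$ for a central simple $F$-algebra $B$ \cite[(3.13)]{knus}.
The last algebra splits when $B$ has an involution of the first kind \cite[(3.1)]{knus}.
We also need the projection formula.
Since it is left as an exercise in \cite{knus}, we include a proof.

\begin{lem}\label{proj}
For $a\in K$ and $b\in F^\times$, the algebras $\co_{K/F}([a,b)_K)$ and $[T(a),b)_F$ are Brauer-equivalent.
\end{lem}

\begin{proof}
View the generators $u,v$ in the second tensor factor, and let $u',v'$ be their copies in the first.
The switch map fixes
\[x=u+u',\qquad y=\eta v+\iota(\eta)v',\qquad z=vv'.\]
We have $x^2+x=T(a)$, $y^2=b$ and $[x,y]=y$, so $x$ and $y$ generate $[T(a),b)_F$.
The centralizer of this subalgebra in the corestriction is a quaternion algebra.
It contains the nonzero nilpotent element $z+b$, so it splits.
\end{proof}

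\section{Frames and pure values}\label{sec-frames}

From here on, $(A,\sigma)$ is a totally decomposable $K$-algebra of degree $2^n$ with orthogonal involution, and $\alt$ stands for $\alt(A,\sigma)$.

\begin{defi}
A {\it frame} is a family $u_1,\dots,u_n,v_1,\dots,v_n$ of symmetric generators of $A$ such that the $v_i$ are units, $[u_i,v_i]=v_i$ for every $i$, and all other pairs of its members commute.
\end{defi}

In a frame, the elements $a_i=u_i^2+u_i$ and $\alpha_i=v_i^2$ commute with all the generators, so they lie in $K$.
Hence $u_i,v_i$ generate a $\sigma$-invariant subalgebra $Q_i=[a_i,\alpha_i)_K$, and $A=\bigotimes_iQ_i$.
The alternating elements of $Q_i$ are spanned by $v_i=u_iv_i+\sigma(u_iv_i)$.

Conversely, every decomposition comes from a frame.
In each factor $(Q_i,\sigma_i)$ choose an alternating unit $v$ and a symmetric element $u\notin K[v]$.
Since $v\notin K$, the centralizer of $v$ in $Q_i$ is $K[v]$.
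Thus $[u,v]=uv+\sigma(uv)$ is a nonzero multiple of $v$, and we may scale $u$ so that $[u,v]=v$.
Taking commutators with $v$ shows that $1,v,u,vu$ are linearly independent, so $u$ and $v$ generate $Q_i$.

Fix a frame.
For $I\subseteq\{1,\dots,n\}$ let $u_I$, $v_I$ and $\alpha_I$ be the products over $i\in I$ of the $u_i$, the $v_i$ and the $\alpha_i$.
The algebra $\Phi=K[v_1,\dots,v_n]$ has basis $(v_I)$, consists of symmetric elements, and satisfies $\Phi^2\subseteq K$.
Each of its elements is therefore a unit or has square zero, and $\Phi$ is a field exactly when squaring is injective on it.
The maps $D_i=[u_i,\,\cdot\,]$ restrict to commuting derivations of $\Phi$: we have $D_iv_I=v_I$ if $i\in I$, and $D_iv_I=0$ otherwise.

For $0\leq k\leq n$ write $\Phi=\Phi_k\oplus W_k$, where $\Phi_k=K[v_1,\dots,v_k]$ and $W_k$ is spanned by the $v_I$ with $I\not\subseteq\{1,\dots,k\}$.
The set of {\it pure values} is
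\[P=W_0^2=\textstyle\sum_{I\neq\emptyset}K^2\alpha_I.\]

\begin{lem}\label{nonfield}
If $\Phi_k$ is a field and $\Phi$ is not, then $W_k^2=\Phi^2$.
In particular, $P=\Phi^2$ whenever $\Phi$ is not a field.
\end{lem}

\begin{proof}
Let $j$ be the least index for which $\Phi_j$ is not a field.
Then $j>k$, and $\alpha_j=q^2$ for some $q\in\Phi_{j-1}^\times$.
For $x\in\Phi_k$, the element $xq^{-1}v_j\in W_k$ has square $x^2$.
Hence $\Phi^2=\Phi_k^2+W_k^2=W_k^2$.
\end{proof}

\begin{lem}\label{pure}
We have $W_0=\Phi\cap\alt$ and
\[P=\{c\in K\mid\sigma(x)x+c\in\alt\ \text{for some}\ x\in\alt\}.\]
In particular, $P$ does not depend on the frame.
Moreover, if $\sigma$ is isotropic, then $\Phi$ is not a field.
\end{lem}

\begin{proof}
Put $U=K[u_1,\dots,u_n]$, so that $A=\bigoplus_IUv_I$ and $Uv_I=v_IU$.
The involution preserves each summand and is the identity on $U$.
Hence $\alt\subseteq\bigoplus_{I\neq\emptyset}Uv_I$, which gives $U\cap\alt=0$ and $\Phi\cap\alt\subseteq W_0$.
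The last inclusion is an equality because $v_I=u_iv_I+\sigma(u_iv_I)$ for $i\in I$.

Write $x\in A$ as $\sum_Ir_Iu_I$ with $r_I\in\Phi$.
The cross terms of $\sigma(x)x$ pair off into alternating elements, so $\sigma(x)x\equiv\sum_Ir_I^2u_I^2$ modulo $\alt$.
The elements $u_I^2=\prod_{i\in I}(u_i+a_i)$ form a basis of $U$.
Therefore, for $c\in K$,
\begin{equation}\label{eq-norm}
\sigma(x)x+c\in\alt\quad\Longleftrightarrow\quad r_\emptyset^2=c\ \text{ and }\ r_I^2=0\ \text{ for all }I\neq\emptyset.
\end{equation}
If $\Phi$ is a field, it follows that $\sigma(x)x=0$ forces $x=0$.
This is the last assertion.

Every $c\in P$ equals $\sigma(x)x$ for some $x\in W_0\subseteq\alt$.
Conversely, suppose that $x\in\alt$ and $\sigma(x)x+c\in\alt$.
If $\Phi$ is a field, equation \eqref{eq-norm} gives $x=r_\emptyset\in\Phi\cap\alt=W_0$ and $c=x^2\in P$.
Otherwise it gives $c\in\Phi^2$, and $\Phi^2=P$ by (\ref{nonfield}).
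\end{proof}

\section{Exchange properties of frames}\label{sec-ex}

Every change of frame made below leaves the subalgebra $\Phi$ unchanged.

\begin{lem}\label{move}
Fix $j$ and let $q$ be a unit of $N=K[v_i\mid i\neq j]$.
There is a frame in which $v_j$ is replaced by $qv_j$ and the other $v_i$ are kept.
\end{lem}

\begin{proof}
Keep $u_j$.
For $i\neq j$ put $g_i=q^{-1}D_iq\in N$ and $u_i'=u_i+g_iu_j$.
Since $u_j$ commutes with $N$, the element $u_i'$ is symmetric, commutes with $u_j$, and has the same commutators with $N$ as $u_i$.
Also $[u_j,qv_j]=qv_j$, and for $i,l\neq j$,
\[[u_i',qv_j]=(D_iq+g_iq)v_j=0,\qquad[u_i',u_l']=(D_ig_l+D_lg_i)u_j=0,\]
because $D_ig_l=q^{-1}D_iD_lq+g_ig_l$ is symmetric in $i$ and $l$.
The old generators can be recovered from the new ones, so the new family generates $A$.
\end{proof}

\begin{lem}\label{exchange}
Let $0\leq k<n$ and $0\neq\beta\in W_k^2$.
There is a frame with the same $\Phi$ and the same $v_1,\dots,v_k$ in which $\alpha_{k+1}=\beta$.
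\end{lem}

\begin{proof}
We argue by induction on $n$.
Write $\beta=(r+qv_n)^2=r^2+q^2\alpha_n$ with $r\in\Phi_{n-1}\cap W_k$ and $q\in\Phi_{n-1}$.
If $r^2=0$, which is always so when $n=k+1$, replace $v_n$ by $qv_n$ using (\ref{move}) and interchange the indices $k+1$ and $n$.

If $r^2\neq0$, the induction hypothesis for $Q_1\otimes\dots\otimes Q_{n-1}$ allows us to assume that $\alpha_{k+1}=r^2$, without changing $\Phi_{n-1}$ or $v_n$.
This finishes the proof when $q^2=0$.
Otherwise apply (\ref{move}) twice: replace $v_n$ by $w=r^{-1}qv_n$, and then $v_{k+1}$ by $(1+w)v_{k+1}$.
As $(1+w)^2=\beta/r^2\neq0$, the second step is allowed and gives $\alpha_{k+1}=\beta$.
\end{proof}

\section{Separable descent}\label{sec-des}

We bring first the $\alpha_i$ and then the $a_i$ into $F$.

\begin{prop}\label{first}
If $P$ is stable, there is a frame with the same $\Phi$ in which $\alpha_1,\dots,\alpha_n\in F$.
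\end{prop}

\begin{proof}
Choose a frame with the same $\Phi$ and an integer $k\geq0$, as large as possible, such that $\Phi_k$ is a field and $\alpha_1,\dots,\alpha_k\in F$.
We claim that the $K^2$-subspace $X=W_k^2$ of $K$ is stable.
If $\Phi$ is not a field, then $X=P$ by (\ref{nonfield}).
Suppose that $\Phi$ is a field.
An element $x\in\Phi$ lies in $W_k$ if and only if $v_Ix\in W_0$ for all $I\subseteq\{1,\dots,k\}$.
As squaring is injective, we get
\[X=\textstyle\bigcap_{I\subseteq\{1,\dots,k\}}\alpha_I^{-1}P.\]
These $\alpha_I$ lie in $F$, so the claim follows.

The identity $c=T(\eta^2c)+\iota(\eta)^2T(c)$ now shows that $X\cap F$ spans $X$ over $K^2$.
If some $\beta\in X\cap F$ were not in $\Phi_k^2$, then (\ref{exchange}) would give a frame with $\alpha_{k+1}=\beta$.
In that frame $\Phi_{k+1}=\Phi_k(\sqrt\beta)$ would be a field, against the choice of $k$.
Hence $X\subseteq\Phi_k^2$.
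For each $j>k$ we can thus write $\alpha_j=q_j^2$ with $q_j\in\Phi_k^\times$, and use (\ref{move}) to replace $v_j$ by $q_j^{-1}v_j$, whose square is $1$.
\end{proof}

\begin{prop}\label{second}
If $\alpha_1,\dots,\alpha_n\in F$ and $\co_{K/F}(A)$ splits, there is a frame with the same $v_i$ in which $a_1,\dots,a_n\in F$.
\end{prop}

\begin{proof}
The $F$-algebra $R=F[v_1,\dots,v_n]$ has dimension $2^n$ and is preserved by the $D_i$.
It is commutative with $R^2\subseteq F$, hence local.
Put $t_i=T(a_i)$.
By (\ref{proj}), the algebra $C=\bigotimes_i[t_i,\alpha_i)_F$ is Brauer-equivalent to $\co_{K/F}(A)$, so it splits.
By construction, $C$ is a free left module over a copy of $R$, and it contains commuting elements $z_i$ with $z_i^2+z_i=t_i$ and $[z_i,r]=D_ir$ for $r\in R$.

A simple left $C$-module $V$ has dimension $2^n$ over $F$ and is a direct summand of $C$.
Thus $V$ is projective over the local ring $R$, hence free, and its rank is $1$.
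Let $e$ be a basis element, and define $f_i\in R$ by $z_ie=f_ie$.
Then $z_iz_je=(D_if_j+f_if_j)e$, so the relations among the $z_i$ give
\begin{equation}\label{eq-f}
D_if_j=D_jf_i,\qquad D_if_i+f_i^2+f_i=t_i.
\end{equation}

Now set $u_i'=u_i+\eta f_i\in A$.
These elements are symmetric, have the same commutators with $\Phi$ as the $u_i$, and generate $A$ together with the $v_i$.
By the equations \eqref{eq-f}, we have $[u_i',u_j']=\eta(D_if_j+D_jf_i)=0$ and
\[u_i'^{\,2}+u_i'=a_i+\eta(D_if_i+f_i)+\eta^2f_i^2=(a_i+\eta t_i)+\delta f_i^2.\]
This lies in $F$, since $T(a_i+\eta t_i)=0$ and $f_i^2\in F$.
\end{proof}

The following is \cite[(7.3)]{n}, with condition (5) added.

\begin{thm}\label{main}
Let $K/F$ be a separable quadratic extension in characteristic $2$, and let $(A,\sigma)$ be a totally decomposable $K$-algebra with orthogonal involution.
Consider the statements:
\begin{itemize}
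\item[(1)] $(A,\sigma)$ has a descent to $F$.
\item[(2)] $(A,\sigma)$ has a descent to $F$ which is totally decomposable.
\item[(3)] $\co_{K/F}(A)$ splits, and there is a symmetric bilinear form $\mathfrak b$ over $F$ with $\Pf(A,\sigma)\simeq\mathfrak b_K$.
\item[(4)] $\co_{K/F}(A)$ splits, and there is a totally singular conic $F$-algebra $S$ with $\Phi(A,\sigma)\simeq S\otimes_FK$.
\item[(5)] $\co_{K/F}(A)$ splits, and $P$ is stable.
\end{itemize}
Then $(1)$, $(2)$, $(3)$ and $(5)$ are equivalent, and they imply $(4)$.
If $\sigma$ is isotropic, all five statements are equivalent.
\end{thm}

\begin{proof}
Fix a frame.
For $x,y\in\Phi$ let $\mathfrak p(x,y)$ be the component of $xy$ in $K$ with respect to $\Phi=K\oplus W_0$.
By (\ref{pure}), the form $\mathfrak p$ is the same for all frames with this $\Phi$.
The $v_I$ form an orthogonal basis with $\mathfrak p(v_I,v_I)=\alpha_I$, so $\mathfrak p\simeq\Pf(A,\sigma)$.
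Note that $\mathfrak p(x,x)=x^2$ and $W_0=1^\perp$.

$(5)\Rightarrow(2),(3),(4)$:
By (\ref{first}) and (\ref{second}) we may assume that all $a_i$ and $\alpha_i$ lie in $F$.
The frame then generates over $F$ the algebra $\bigotimes_i[a_i,\alpha_i)_F$, each factor of which is $\sigma$-invariant.
This is a totally decomposable descent.
For (3) and (4), take $\mathfrak b=\lla\alpha_1,\dots,\alpha_n\rra$ and $S=F[v_1,\dots,v_n]$.

$(2)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(5)$:
Write $(A,\sigma)=(B,\tau)\otimes_F(K,\id)$.
Then $\co_{K/F}(A)\simeq B\otimes_FB$ splits.
The ring automorphism $\id\otimes\iota$ of $A$ commutes with $\sigma$ and extends $\iota$, so $P$ is stable by (\ref{pure}).

$(3)\Rightarrow(5)$:
An isometry $\mathfrak b_K\simeq\mathfrak p$ carries $\id\otimes\iota$ to a map $\theta:\Phi\to\Phi$ with $\mathfrak p(\theta x,\theta y)=\iota(\mathfrak p(x,y))$.
In particular $(\theta x)^2=\iota(x^2)$, so $\Phi^2$ is stable.
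If $\Phi$ is not a field, then $P=\Phi^2$ by (\ref{nonfield}).
If $\Phi$ is a field, then $(\theta1)^2=1$ forces $\theta1=1$.
Hence $\theta$ preserves $1^\perp=W_0$, and $P=W_0^2$ is stable.

$(4)\Rightarrow(5)$ for isotropic $\sigma$:
By (\ref{pure}) and (\ref{nonfield}) we have $P=\Phi^2$.
This space is spanned over $K^2$ by $S^2\subseteq F$, so it is stable.
\end{proof}

Condition (5) also explains the example in \cite[(7.4)]{n}, which shows that the isotropy hypothesis is needed.

\begin{exm}
Let $\lambda\in F\setminus F^2$ and $\alpha=\lambda+\eta^2$.
Give the split algebra $[0,\alpha)_K$ the involution fixing $u$ and $v$.
As $(v+\eta)^2=\lambda$, we have $\Phi\simeq F[v+\eta]\otimes_FK$, so (4) holds.
However, $P=K^2\alpha$ does not contain $\iota(\alpha)=\alpha+1$, since otherwise $\alpha\in K^2$ and $\lambda\in K^2\cap F=F^2$.
Hence there is no descent.
\end{exm}

\footnotesize
\begin{thebibliography}{10}
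\bibitem{arason} J. Arason, R. Baeza, Relations in $I^n$ and $I^nW_q$ in characteristic $2$. {\it J. Algebra} {\bf 314} (2007), 895--911.

\bibitem{dherte} H. Dherte, Quadratic descent of involutions in degree $2$ and $4$. {\it Proc. Amer. Math. Soc.} {\bf 123} (1995), 1963--1969.

\bibitem{dolphin} A. Dolphin, Orthogonal Pfister involutions in characteristic two. {\it J. Pure Appl. Algebra} {\bf 218} (2014), 1900--1915.

\bibitem{elman} R. Elman, N. Karpenko, A. Merkurjev, {\it The algebraic and geometric theory of quadratic forms}. AMS Colloquium Publications, 56, 2008.

\bibitem{hoch} G. Hochschild, Simple algebras with purely inseparable splitting fields of exponent $1$. {\it Trans. Amer. Math. Soc.} {\bf 79} (1955), 477--489.

\bibitem{knus} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, {\it The book of involutions}. AMS Colloquium Publications, 44, 1998.

\bibitem{mn} M. G. Mahmoudi, A.-H. Nokhodkar, On totally decomposable algebras with involution in characteristic two. {\it J. Algebra} {\bf 451} (2016), 208--231.

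\bibitem{n} A.-H. Nokhodkar, Quadratic descent of totally decomposable orthogonal involutions in characteristic two. arXiv:1607.02719.

\bibitem{nalt} A.-H. Nokhodkar, Orthogonal involutions and totally singular quadratic forms in characteristic two. arXiv:1701.02169.

\bibitem{nsep} A.-H. Nokhodkar, Separable extensions of orthogonal involutions in characteristic two. arXiv:1704.06887.
\end{thebibliography}

\end{document}
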